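\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ph}{\mbox{\rm\OE}}
\newcommand{\db}{\bar\partial}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\begin{document}
\title[A Direct Proof of the Smooth \v{C}ech Theorem]
{A Direct Proof of the Smoothly\\ Parameterised \v{C}ech Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bailey, Eastwood, and Gindikin showed that the analytic cohomology of a complex
manifold is computed by a relative de~Rham complex on any Cartan manifold that
submerses onto it with contractible fibres. Their proof rests on vanishing
theorems of Jurchescu and Buchdahl. We give a short proof that assumes neither.
It uses H\"ormander's estimate for a domain in ${\mathbb C}^n$, the Poincar\'e
homotopy formula, and partitions of unity.
\end{abstract}
\maketitle

\section{Introduction}
When the members of a Stein covering of a complex manifold $Z$ vary smoothly
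with a parameter, one may try to compute $H^p(Z,{\mathcal O})$ from differential
forms in that parameter with holomorphic coefficients. For holomorphic
parameters this was done by Eastwood, Gindikin, and Wong~\cite{egw}. The general
result is due to Bailey, Eastwood, and Gindikin~\cite[Theorem~4]{beg}, who
replace the covering by a submersion $\eta:M\to Z$ from a manifold foliated by
complex leaves.

Their argument compares two spectral sequences, and its substance lies in the
theorems quoted to make these collapse. One is Buchdahl's theorem on the relative
de~Rham sequence~\cite{b}. The other is Jurchescu's analogue of Cartan's
Theorem~B (see \cite[Theorem~3]{beg}), which is needed in a version for vector
bundles that is asserted in \cite{beg} without proof. The aim of this article is
to prove the whole result from textbook material. Apart from Dolbeault's theorem
on~$Z$, the only result of complex analysis that we need is H\"ormander's $L^2$
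estimate on a single domain in~${\mathbb C}^n$, with no parameters and no
regularity statement. Some such input is unavoidable, since the theorem includes
the vanishing of $H^p(Z,{\mathcal O})$ for $Z$ Stein and $p\geq1$.

The main difficulty is to solve the $\db$-equation along the leaves with a
solution that is smooth across them. Andreotti and Grauert~\cite{ag} and Gong and
Kim~\cite{gk} treat families of domains in~${\mathbb C}^n$. Mongodi and
Tomassini~\cite{mt} treat certain real-analytic foliations by combining
complexification, boundary regularity, and an approximation theorem. Given an
exhaustion that is strictly plurisubharmonic on the leaves, Ji and
Yao~\cite{jy1} find locally square integrable solutions, and in~\cite{jy2} they
ask for smooth ones. Our method is to solve in co\"ordinate charts, where
averaging over translations makes the solutions smooth, and then simply to patch.
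With weight $e^{-t\varphi}$, patching leaves an error of relative size
$t^{-1/2}$. We correct the error in the same way, raising $t$ by one each time.
The errors decay like $1/\sqrt{j!}$, whilst removing the weight costs only an
exponential in~$j$. One series therefore gives existence, smoothness, and Runge
approximation together.

Several ingredients are borrowed. The complex $A^\bullet$ below and its two
filtrations come from~\cite{beg}, and the concluding diagram chase is
Weil's~\cite{w}. Proposition~\ref{fibres} is a case of Buchdahl's theorem, which
we prove by standard means. Large weights were used by H\"ormander~\cite{h} for
approximation and by Kohn~\cite{k} for regularity. Averaging over translations is
in the spirit of de~Rham's regularisation~\cite{dr}, and patching and iterating
is the usual parametrix construction. As far as we know, their combination in
\S\ref{vanishing} is new, although we know Jurchescu's work only through the
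account in~\cite{beg}.

The theorem is stated in~\S\ref{formulation}. We solve equations along the leaves
in \S\ref{vanishing} and along the fibres of $\eta$ in~\S\ref{contractible}, and
complete the proof in~\S\ref{proof}.

\section{Formulation of the theorem}\label{formulation}
Manifolds are Hausdorff and second countable. Forms are complex-valued and,
unless we say otherwise, smooth.

A {\em mixed manifold\/} $M$ has an atlas with values in
${\mathbb R}^m\times{\mathbb C}^n$ whose transition functions
$(\xi,z)\mapsto(\xi'(\xi),z'(\xi,z))$ are smooth, and holomorphic in~$z$. The
sets $\xi=\mbox{constant}$ piece together to form its {\em leaves}. A smooth
function that is holomorphic on the leaves is {\em partially holomorphic}, and
$\ph$ denotes the sheaf of such functions. Let
$\Lambda_M^{1,0}\subseteq\Lambda_M^1$ be spanned by the $d\xi_i$ and~$dz_j$, and
let $\Lambda_M^{0,1}$ be the quotient bundle. A vector bundle $E$ is partially
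holomorphic if it is equipped with local frames whose transition matrices are
partially holomorphic. In these frames
$\db=\sum d\bar z_j\wedge\partial/\partial\bar z_j$ acts componentwise on
$E$-valued $(0,q)$-forms.

One calls $M$ a {\em Cartan manifold\/} if
\begin{itemize}
\item every compact $K\subset M$ has compact hull
$$\{x\in M\mbox{ s.t. }|g(x)|\leq\textstyle\sup_K|g|
\mbox{ for all }g\in\Gamma(M,\ph)\};$$
\item $\Gamma(M,\ph)$ separates points;
\item each point has a chart whose co\"ordinates extend to elements
of~$\Gamma(M,\ph)$.
\end{itemize}

Let $Z$ be a complex manifold and $\eta:M\to Z$ a surjective submersion that is
holomorphic on the leaves, so that
$\eta^*\Lambda_Z^{1,0}\subseteq\Lambda_M^{1,0}$. Set
$$A^1=\Lambda_M^1/\eta^*\Lambda_Z^{1,0}\quad\supseteq\quad
B^1=\Lambda_M^{1,0}/\eta^*\Lambda_Z^{1,0}$$
and write $A^p$ and $B^p$ for the exterior powers. As $\eta^*\Lambda_Z^{1,0}$ is
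locally spanned by closed forms, $d$ descends to~$A^\bullet$. Near any point,
some of the forms $d\xi_i$ and $dz_j$, say $dg_1,\ldots,dg_r$, are a frame
for~$B^1$. If $\omega=\sum a_I\,dg_I$ is a section of~$B^p$, then
$d\omega=\sum da_I\wedge dg_I$ lies in $B^{p+1}$ exactly when all the $a_I$ are
partially holomorphic. This condition does not depend on the frame. Hence the
frames $dg_I$ make $B^p$ a partially holomorphic bundle, whose sheaf of partially
holomorphic sections is
\begin{equation}\label{holB}
\ph(B^p)=\{\omega\in B^p\mbox{ s.t. }d\omega\in B^{p+1}\}.
\end{equation}
Since $d^2=0$, the operator $d$ restricts to
$d_\eta:\ph(B^p)\to\ph(B^{p+1})$, and we obtain the complex of sheaves
of~\cite{beg}. The theorem to be proved is this:--
\begin{thm}\label{main}
If $M$ is a Cartan manifold and $\eta$ has contractible fibres, then both
mappings of complexes
$$\Gamma(Z,\Lambda_Z^{0,\bullet})\stackrel{\eta^*}{\longrightarrow}
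\Gamma(M,A^\bullet)\longleftarrow\Gamma(M,\ph(B^\bullet))$$
induce isomorphisms on cohomology. Thus, by Dolbeault's theorem,
$$H^p(Z,{\mathcal O})\cong H^p(\Gamma(M,\ph(B^\bullet)))\quad\mbox{for all }p.$$
\end{thm}
\noindent Smoothly parameterised \v{C}ech cohomology is the case in which $M$ is
open in $\Xi\times Z$, for a smooth manifold~$\Xi$, and $\eta$ is the projection.

\section{Vanishing along the leaves}\label{vanishing}
The Cartan hypothesis enters only through the following proposition, which is
proved as for Stein manifolds~\cite[Theorem~5.1.6]{h}.
\begin{prop}\label{exhaustion}
A Cartan manifold has a smooth proper function $\varphi\geq0$ that is strictly
plurisubharmonic on the leaves.
\end{prop}
\begin{proof}
Exhaust $M$ by compact sets~$K_j$, each equal to its hull and lying in the
interior of the next. By compactness, there are finitely many
$g\in\Gamma(M,\ph)$ with $\sup_{K_j}|g|<1$ such that, at each point of
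$K_{j+2}\setminus\operatorname{int}K_{j+1}$, one of them has $|g|>1$. For large
$\ell$, the sum $\varphi_j=\sum|g|^{2\ell}$ exceeds $j$ on the latter set and has
$C^j$-norm less than $2^{-j}$ on~$K_j$. So $\sum\varphi_j$ is smooth, proper, and
plurisubharmonic on the leaves. Now add $\sum\epsilon_i|g_i|^2$, where the
$g_i\in\Gamma(M,\ph)$ extend the $z$-co\"ordinates of a countable atlas and the
$\epsilon_i>0$ are small enough for convergence in~$C^\infty$.
\end{proof}

\begin{thm}\label{leaves}
Let $M$ be a mixed manifold with a function $\varphi$ as in
Proposition~\ref{exhaustion}, and let $E$ be a partially holomorphic vector
bundle. For $q\geq1$, every $\db$-closed $E$-valued $(0,q)$-form on $M$ is
$\db$-exact.
\end{thm}
We shall use H\"ormander's estimate~\cite[Lemma~4.4.1]{h} in the following form.
Let $G\subset{\mathbb C}^n$ be open and pseudoconvex, and let $\psi\in C^2(G)$ be
real with Levi form at least $\lambda>0$. If $q\geq1$ and $g$ is a $\db$-closed
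$(0,q)$-form in $L^2(G,e^{-\psi})$, then $\db w=g$ has a weak solution with
\begin{equation}\label{hormander}
\int_G|w|^2e^{-\psi}\leq\frac2\lambda\int_G|g|^2e^{-\psi}.
\end{equation}

Write $M_a=\{\varphi<a\}$, and choose metrics and connections on $M$ and on the
bundles concerned. Fix $c\in{\mathbb R}$ and, for $t\geq1$, set
$$\Omega_t=M_{c+1/t}\quad\mbox{and}\quad
\|f\|_{k,t}=\sum_{l=0}^kt^{-3l}
\Big(\int_{\Omega_t}|\nabla^lf|^2e^{-t\varphi}\Big)^{1/2}.$$
One step of the iteration is as follows.
\begin{prop}\label{step}
There are constants $t_0\geq1$ and $C_0,C_1,\ldots$ such that, for every
$t\geq t_0$ and every $\db$-closed $E$-valued $(0,q)$-form $f$ on~$M$ with
$q\geq1$, there is a form $u$ on $M$ with
$$\|u\|_{k,t+1}+\|f-\db u\|_{k,t+1}\leq C_k\,t^{-1/2}\|f\|_{k,t}
\quad\mbox{for all }k.$$
\end{prop}
\begin{proof}
Cover $\overline{\Omega_1}$ by finitely many open sets $U'_\nu\Subset U_\nu$,
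where $U_\nu$ is the product of a ball in ${\mathbb R}^m$ and a ball
in~${\mathbb C}^n$, relatively compact in a chart over which $E$ has a partially
holomorphic frame. Choose $\chi_\nu\in C_c^\infty(U'_\nu)$ with $\sum\chi_\nu=1$
on~$\Omega_1$. Below, $C$ denotes constants independent of $t$ and~$f$. It
suffices to find forms $u_\nu$ on $U_\nu$ such that, on
$V_\nu=U'_\nu\cap\Omega_{t+1}$,
\begin{equation}\label{local}
\db u_\nu=f\quad\mbox{and}\quad
t^{-3|\alpha|}\|\partial^\alpha u_\nu\|_{L^2(V_\nu,e^{-t\varphi})}
\leq Ct^{-1/2}\|f\|_{|\alpha|,t}
\end{equation}
for each derivative $\partial^\alpha$ in the real co\"ordinates of the chart.
Indeed, $u=\sum\chi_\nu u_\nu$ then has
$f-\db u=-\sum\db\chi_\nu\wedge u_\nu$ on~$\Omega_{t+1}$, and the Leibniz rule
gives the required bound.

Fix $\nu$, let $D=U_\nu\cap\Omega_{t+1/2}$, and let $\|\cdot\|$ be the norm of
$L^2(D,e^{-t\varphi})$. Each slice $\xi=\mbox{constant}$ of $D$ is a sublevel set
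of a plurisubharmonic function on a ball, and so is pseudoconvex. On it, the Levi
form of $t\varphi$ is at least~$t/C$. Let $g$ be a $\db$-closed $(0,q)$-form on
$D$ with $\|g\|<\infty$. Applying (\ref{hormander}) on the slices, and then the
Cauchy--Schwarz inequality in $z$ and in~$\xi$, we find
$$|\langle g,v\rangle|\leq Ct^{-1/2}\|g\|\,\|\db^*v\|$$
for all test forms $v$ on~$D$, where $\db^*$ is the weighted formal adjoint. So
there is a unique $Tg$ in the $L^2$-closure of the forms $\db^*v$ such that
$\langle Tg,\db^*v\rangle=\langle g,v\rangle$ for all~$v$. The operator $T$ is
linear, and
\begin{equation}\label{T}
\db Tg=g\mbox{ weakly on }D,\qquad\|Tg\|\leq Ct^{-1/2}\|g\|.
\end{equation}
We extend $Tg$ by zero to ${\mathbb R}^m\times{\mathbb C}^n$.

To gain smoothness, we average $T$ over translations. Write $f^h(x)=f(x+h)$ for
$h\in{\mathbb R}^m\times{\mathbb C}^n$. A translation with $|h|\leq t^{-3}$
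changes $\varphi$ by $O(t^{-3})$, whereas the levels defining $\Omega_t$,
$\Omega_{t+1/2}$, and $\Omega_{t+1}$ are at least $t^{-2}/6$ apart. Hence, if
$t_0$ is large, such a translation keeps $U_\nu$ in a fixed compact part of the
chart, changes $e^{-t\varphi}$ by a factor of at most~$2$, and satisfies
\begin{equation}\label{room}
V_\nu-h\subset D\quad\mbox{and}\quad D+h\subset\Omega_t.
\end{equation}
Rescale a fixed bump function to obtain $\theta$, supported in $|h|<t^{-3}$, with
$\int\theta=1$ and $\int|\partial^\beta\theta|\leq Ct^{3|\beta|}$. Define
$$u_\nu=\int\Phi(h)^{-h}\,dh,\quad\mbox{where }\Phi(h)=\theta(h)\,T(f^h).$$
By (\ref{T}) and~(\ref{room}), each $(T(f^h))^{-h}$ solves $\db w=f$ on~$V_\nu$.
Therefore, so does~$u_\nu$.

As $T$ is bounded and linear, $\Phi$ is a smooth compactly supported function of
$h$ with values in~$L^2$. A change of variable gives
$(u_\nu)^y=\int\Phi(h+y)^{-h}\,dh$, and differentiating at $y=0$ yields
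$$\partial^\alpha u_\nu=\sum_{\beta\leq\alpha}\binom\alpha\beta
\int\partial^{\alpha-\beta}\theta(h)\,
\big(T((\partial^\beta f)^h)\big)^{-h}\,dh.$$
All derivatives of $u_\nu$ are thus in~$L^2$, so $u_\nu$ is smooth. By (\ref{T})
and~(\ref{room}), the term indexed by $\beta$ has norm in
$L^2(V_\nu,e^{-t\varphi})$ at most
$$Ct^{3|\alpha-\beta|}\,t^{-1/2}\sup_{|h|\leq t^{-3}}\|(\partial^\beta f)^h\|
\leq Ct^{3|\alpha|}\,t^{-1/2}\|f\|_{|\alpha|,t}.$$
This proves~(\ref{local}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leaves}]
Let $f$ be $\db$-closed and zero on~$M_b$, which is no restriction when $b=0$.
Fix $c$ and take $N\geq t_0$. Starting with $f_0=f$, obtain $u_j$ by applying
Proposition~\ref{step} to $f_{j-1}$ with $t=N+j-1\geq j$, and put
$f_j=f_{j-1}-\db u_j$. Then
$$\|u_j\|_{k,N+j}+\|f_j\|_{k,N+j}\leq\frac{C_k^{\,j}}{\sqrt{j!}}\,\|f\|_{k,N}
\leq\frac{C_k^{\,j}}{\sqrt{j!}}\,C'e^{-Nb/2},$$
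where $C'$ depends on $f$, $c$, and~$k$, but not on $N$ or~$j$. For $a\leq c$,
the unweighted Sobolev norm $|v|_{k,a}=\sum_{l\leq k}\|\nabla^lv\|_{L^2(M_a)}$ is
at most $t^{3k}e^{ta/2}\|v\|_{k,t}$. Since $N+j\leq2Nj$, it follows that
$$\sum_{j\geq1}\big(|u_j|_{k,a}+|f_j|_{k,a}\big)\leq
C'(2N)^{3k}e^{-N(b-a)/2}\sum_{j\geq1}\frac{j^{3k}(C_ke^{a/2})^j}{\sqrt{j!}}
<\infty.$$
Taking $a=c$ and all~$k$, we see that $u=\sum u_j$ is smooth on $M_c$ and solves
$\db u=f$ there. Taking $a<b$, we see that $|u|_{k,a}$ is as small as we please
when $N$ is large.

Now let $f$ be any $\db$-closed form. We construct forms $v_0,v_1,\ldots$ on $M$
with
$$\db(v_0+\cdots+v_i)=f\mbox{ on }M_{i+1}\quad\mbox{and}\quad
|v_i|_{i,i-1}<2^{-i}.$$
To obtain~$v_i$, apply the preceding paragraph to $f-\db(v_0+\cdots+v_{i-1})$
with $k=i$ and $(a,b,c)=(i-1,i,i+2)$, and multiply the solution by a function in
$C_c^\infty(M_{i+2})$ equal to $1$ on~$M_{i+1}$. The series $\sum v_i$ converges
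in $C^\infty$ and its sum solves $\db u=f$ on~$M$.
\end{proof}

\section{Vanishing along the fibres}\label{contractible}
Let $\Lambda_\eta^1=\Lambda_M^1/\eta^*\Lambda_Z^1$ and let $\delta$ be the
exterior derivative along the fibres of~$\eta$. For any smooth vector bundle $L$
on~$Z$, it acts on sections of $\Lambda_\eta^q\otimes\eta^*L$ and commutes with
multiplication by functions pulled back from~$Z$. Let us call such a section over
$M$ {\em trivial\/} if it is $\delta$-exact, when $q\geq1$, or pulled back
from~$Z$, when $q=0$.
\begin{prop}\label{fibres}
If $\eta$ has contractible fibres, then every $\delta$-closed section of
$\Lambda_\eta^q\otimes\eta^*L$ over $M$ is trivial.
\end{prop}
\begin{proof}
For $q=0$ this holds because the fibres are connected. We claim that, for each
compact $K\subset M$, there is a compact $K'$ such that any $f$, of any degree,
with $\delta f=0$ on $K'$ agrees on $K$ with a trivial form.

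Let $Y$ be a fibre and $H:[0,1]\times Y\to Y$ a smooth homotopy from a constant
mapping to the identity. Choose open sets $W\Subset W'\Subset Y$ with
$K\cap Y\subset W$ and $H([0,1]\times W)\subset W'$. If $r$ is the retraction of
a tubular neighbourhood onto~$Y$, then $(\eta,r)$ identifies a relatively compact
open subset of $M$ with $U\times W'$, for a small neighbourhood $U$ of the
point~$\eta(Y)$. Shrink $U$ so that $L|_U$ has a frame and
$K\cap\eta^{-1}(U)\subset U\times W$. Suppose $\delta f=0$ on $U\times W'$. The
Poincar\'e homotopy formula, with the point of $U$ as a parameter, shows that on
$U\times W$ the form $f$ is pulled back from $U$ if $q=0$, and otherwise
$$f=\delta u,\quad\mbox{where }u=\int_0^1\iota_{\partial/\partial s}H^*f\,ds.$$
Cover $\eta(K)$ by finitely many such~$U_\nu$, let $K'$ contain all the
$U_\nu\times W'_\nu$, and choose $\rho_\nu\in C_c^\infty(U_\nu)$ with sum $1$
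on~$\eta(K)$. For $q\geq1$, cut off $u_\nu$ to a form on~$M$, leaving it
unchanged near $K\cap\eta^{-1}(\operatorname{supp}\rho_\nu)$. Then
$f=\delta\sum(\eta^*\rho_\nu)u_\nu$ on~$K$. For $q=0$, patch the local sections
of $L$ with the~$\rho_\nu$. This proves the claim.

Now take compact sets $K_i$ whose interiors exhaust~$M$, with
$K_{i+1}\supset K_i\cup K_i'$, and let $f$ be $\delta$-closed of degree $q\geq1$.
The claim provides $u_i$ on $M$ with $\delta u_i=f$ on~$K_i$. It also shows that
$u_{i+2}-u_{i+1}$ agrees on $K_i$ with a trivial form. Subtract this form
from~$u_{i+2}$, for $i=1,2,\ldots$ in turn. The resulting sequence is eventually
constant on each compact set, and its limit solves $\delta u=f$.
\end{proof}

\section{Proof of the theorem}\label{proof}
\begin{proof}[Proof of Theorem~\ref{main}]
We treat both mappings at once. Let $S\subseteq A^1$ be either $B^1$
or~$\eta^*\Lambda_Z^{0,1}$, so that $A^1/S$ is $\Lambda_M^{0,1}$
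or~$\Lambda_\eta^1$, respectively. Let $F^p\subseteq\Gamma(M,A^\bullet)$ consist
of the forms with at least $p$ factors from~$S$. As $S$ has local frames of
closed forms, $d$ preserves~$F^p$. In degree $p+q$,
$$F^p/F^{p+1}=\Gamma(M,\Lambda^q(A^1/S)\otimes\Lambda^pS).$$
Computing in these frames, we see that $d$ induces on this quotient the operator
$\db$ with coefficients in~$B^p$, or the operator $\delta$ with coefficients
in~$\eta^*\Lambda_Z^{0,p}$. In either case it is exact for $q\geq1$, by
Proposition~\ref{exhaustion} and Theorem~\ref{leaves}, or by
Proposition~\ref{fibres}. Its kernel for $q=0$ is
$$R^p=\{\omega\in\Gamma(M,\Lambda^pS)\mbox{ s.t. }
d\omega\in\Gamma(M,\Lambda^{p+1}S)\}.$$
In the first case, $R^\bullet$ is $\Gamma(M,\ph(B^\bullet))$ by~(\ref{holB}). In
the second, it is the Dolbeault complex of~$Z$, embedded by~$\eta^*$. So we must
show that the inclusion $R^\bullet\subseteq\Gamma(M,A^\bullet)$ induces
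isomorphisms on cohomology.

Suppose $\omega\in\Gamma(M,A^k)$ and $d\omega\in R^{k+1}$. If $\omega\in F^p$
with $p<k$, then its class in $F^p/F^{p+1}$ is closed, hence exact, and
subtracting an exact form moves $\omega$ into~$F^{p+1}$. After at most $k$ steps
we have $\omega-d\alpha\in R^k$ for some~$\alpha$. For closed~$\omega$, this
proves surjectivity on cohomology. For $\omega$ a primitive of an element
of~$R^{k+1}$, it proves injectivity.
\end{proof}

The explicit form of the isomorphism~\cite[Theorem~6]{beg} follows as it does
there:--
\begin{cor}
In the situation of Theorem~\ref{main}, if $\gamma$ is a smooth section
of~$\eta$, then $\omega\mapsto(\gamma^*\omega)^{0,p}$ induces the isomorphism
from $H^p(\Gamma(M,\ph(B^\bullet)))$ to Dolbeault cohomology.
\end{cor}
\begin{proof}
Since $\gamma^*$ takes $\eta^*\Lambda_Z^{1,0}$ to~$\Lambda_Z^{1,0}$, the formula
defines a mapping of complexes on all of $\Gamma(M,A^\bullet)$. It is a left
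inverse to~$\eta^*$.
\end{proof}

\section{Summary}
The proof amounts to solving two equations on~$M$, namely $\db u=f$ along the
leaves and $\delta u=f$ along the fibres. Each is solved locally by a classical
operator and then patched. The patching is exact for $\delta$, and for $\db$ its
error is removed by iteration.

Of the Cartan hypothesis we used only the function~$\varphi$, so
Theorem~\ref{main} holds for every mixed manifold that has one. This is a larger
class. For example, let $M$ be the quotient of ${\mathbb R}\times{\mathbb C}$ by
$(\xi,z)\mapsto(2\xi,z+1)$, projecting to $Z={\mathbb C}/{\mathbb Z}$ with
fibre~${\mathbb R}$. We may take
$\varphi=(\operatorname{Im}z)^2+|2^{-z}\xi|^2$. But $M$ is not Cartan: a
transverse co\"ordinate $s(\xi)$ near $\xi=0$ that extended to a global partially
holomorphic function would satisfy $s(2\xi)=s(\xi)$, whence $s'(0)=0$.

\end{document}
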